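\documentclass{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lf}{\mathsf{l}}
\newcommand{\rt}{\mathsf{r}}
\newcommand{\cm}{\mathsf{c}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\proj}{\mathcal{P}}
\newcommand{\RIGC}{\mathrm{RIGC}}
\newcommand{\BCM}{\mathrm{BCM}}
\newcommand{\CP}{\mathrm{CP}}
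\newcommand{\toinp}{\stackrel{\P}{\longrightarrow}}
\newcommand{\parhead}[1]{\smallskip\noindent\textbf{#1.}\ }

\begin{document}

\title[Local convergence of the RIGC by counting]{Local convergence of random intersection graphs with communities: a counting proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The random intersection graph with communities is obtained by gluing prescribed community graphs together along a bipartite configuration model. Van der Hofstad, Komj\'athy and Vadon showed that it converges locally in probability to the projection of a marked branching process. We give a short and self-contained proof of their theorem under the original assumptions.

We count copies of trees whose half-edges are numbered. The expected number of copies is a ratio of falling factorials, and a copy is determined by any one of its vertices. These two facts give a law of large numbers, from which the theorem follows by summation. No exploration process, coupling, cycle estimate or degree truncation is needed. The limits of the degrees, the local clustering and the number of overlaps follow in a few lines.
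\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

In many networks, people are connected because they belong to a common group, and one person may belong to several groups. Random intersection graphs \cite{KSS,Newman} model this by drawing the memberships at random and turning each group into a clique. The \emph{random intersection graph with communities} ($\RIGC$) of van der Hofstad, Komj\'athy and Vadon \cite{HKV} replaces the cliques by arbitrary prescribed graphs, and draws the memberships from a bipartite configuration model ($\BCM$). The main result of \cite{HKV} identifies the local weak limit \cite{AS,BS} of this model. It has since served as an input for other work, for instance on epidemics \cite{KSV}.

The proof in \cite{HKV} has two stages. First, the $\BCM$ is built vertex by vertex around one root and then around two, which gives the first two moments of its neighborhood counts. Separate estimates exclude cycles and nearby roots. Second, the result is extended to marked neighborhoods of general shape and transferred to the $\RIGC$. The transfer lists the pre-images of a ball by partitioning its edges into communities, and truncates the degrees to make the list finite.

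The other established route to local limits of configuration models couples an exploration of the graph to a branching process. It then adds a two-root computation or a concentration inequality; see \cite{Bordenave,DM,vdH}, and \cite{Maitra} for a recent multipartite version. Kurauskas \cite[Theorem 3.1(iv)]{Kurauskas} used a coupling to obtain the local limit when all communities are cliques.

In this paper, we keep the moment method but apply it to a simpler quantity: the number of copies of a tree in which every vertex has a type and \emph{every half-edge has a number}. The expected number of copies of any such graph is given by a one-line formula. A copy of a tree can meet only boundedly many other copies, whatever the degrees in the rest of the graph, so the same formula also gives the second moment. Finally, the numbered tree around an individual determines its ball in the $\RIGC$, and the limiting frequencies of these trees sum to one. The complete argument consists of Lemmas \ref{lem:rigid}, \ref{lem:count} and \ref{lem:local} and Proposition \ref{prop:stat}, and it relies on no external result about random graphs.

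\parhead{Outline of the paper}
Section \ref{s:model} contains the model, the results and a discussion of the method and its sources. Section \ref{s:prelim} introduces the limit tree and the notion of a copy. We count copies in the $\BCM$ in Section \ref{s:bcm}, and deduce the results on the $\RIGC$ in Section \ref{s:rigc}.

\parhead{Notational conventions}
Limits are taken as $n\to\infty$. We write $\toinp$ for convergence in probability, and ``whp'' for ``with probability tending to one''. We put $[k]=\{1,\dots,k\}$, $x_+=\max\{x,0\}$ and $(m)_j=m(m-1)\cdots(m-j+1)$. The number of vertices of a graph $G$ is $|G|$. The ball $B_r(G,v)$ is the sub-multigraph induced by the vertices within distance $r$ of $v$, rooted at $v$. Balls are considered up to rooted isomorphism, denoted by $\simeq$. Numbered statements of \cite{HKV} refer to its arXiv version.

\section{Model and results}\label{s:model}

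\subsection{Definition of the model}

Let $\HH$ contain one graph from each isomorphism class of finite, non-empty, simple, connected graphs, where $H\in\HH$ has vertex set $[|H|]$.

\parhead{Membership graphs}
There are two kinds of vertices, and every vertex $x$ has a \emph{type} $\tau(x)$. The type of an \emph{individual} is a positive integer $k$, its number of memberships. The type of a \emph{community} is a graph $H\in\HH$. With the convention $|k|=k$, a vertex $x$ carries the half-edges $(x,i)$, $i\in[|\tau(x)|]$.

A \emph{membership graph} is a set of such vertices together with a partial matching of their half-edges, in which every pair joins an individual to a community. The pairs are its edges. A vertex is \emph{saturated} if all its half-edges are matched.

\parhead{The community projection}
The projection $\proj(G)$ of a membership graph $G$ is a multigraph on the individuals of $G$. For each community $a$, and each edge $\{i,j\}$ of $\tau(a)$ such that $(a,i)$ and $(a,j)$ are both matched, it has one edge between the two individuals to which they are matched. Loops and multiple edges are retained.

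\parhead{The random graph}
For each $n$, fix a set $\V^\lf$ of $N_n$ individuals and a set $\V^\rt$ of $M_n$ communities, with given types, such that both sets carry the same number $h_n$ of half-edges. A uniformly random bijection $\omega_n$ between the two sets of half-edges defines a membership graph $\BCM_n$, and we set
\[
\RIGC_n:=\proj(\BCM_n).
\]

\subsection{Notation and assumptions}

Let $n_\tau$ be the number of vertices of type $\tau$ in $\BCM_n$. The following is \cite[Assumption 2.3]{HKV}.

\begin{assumption}\label{asmp}
We have $N_n,M_n\to\infty$. There are probability mass functions $(p_k)_{k\ge1}$ and $(\mu_H)_{H\in\HH}$ such that $n_k/N_n\to p_k$ for every $k$ and $n_H/M_n\to\mu_H$ for every $H$. Moreover,
\[
h_n/N_n\to\E[D^\lf]<\infty,\qquad h_n/M_n\to\E[D^\rt]<\infty,
\]
where $D^\lf$ has law $(p_k)$, and $D^\rt$ is the number of vertices of a graph with law $(\mu_H)$.
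\end{assumption}

Define the \emph{weights} $w_k:=p_k/\E[D^\lf]$ and $w_H:=\mu_H/\E[D^\rt]$. Then
\begin{equation}\label{eq:weights}
\frac{n_\tau}{h_n}\to w_\tau\quad\text{for every type }\tau,
\qquad\text{and}\qquad
\sum_{k\ge1}k\,w_k=\sum_{H\in\HH}|H|\,w_H=1.
\end{equation}

\subsection{Results}

Assumption \ref{asmp} is in force throughout. In Section \ref{ss:tree} we construct random membership trees $T$ and $T^\rt$, rooted at an individual and at a community, respectively. The root is called $o$, and $\CP:=\proj(T)$.

\parhead{Local weak convergence}
The main theorem is \cite[Theorem 2.8]{HKV}.

\begin{theorem}[Local weak convergence of the $\RIGC$]\label{thm:main}
The graphs $\RIGC_n$ converge locally in probability to $(\CP,o)$. In fact, for every $r\in\N$,
\begin{equation}\label{eq:main}
\sup_A\Bigl|\frac{\#\{v\in\V^\lf:\ B_r(\RIGC_n,v)\in A\}}{N_n}-\P\bigl(B_r(\CP,o)\in A\bigr)\Bigr|\toinp0,
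\end{equation}
where $A$ ranges over all sets of isomorphism classes of finite rooted multigraphs.
\end{theorem}

Local convergence in probability is, by definition, the case of \eqref{eq:main} in which $A$ is a fixed single class. The theorem also holds for random parameters, see Remark \ref{rem:random}. Along the way we recover the limit of the $\BCM$, which is \cite[Theorem 2.14]{HKV}.

\begin{theorem}[Local weak convergence of the $\BCM$]\label{thm:bcm}
Rooted at a uniform vertex, $\BCM_n$ converges locally in probability to the mixture of $T$ and $T^\rt$ with weights $1/(1+\gamma)$ and $\gamma/(1+\gamma)$, where $\gamma=\E[D^\lf]/\E[D^\rt]$.
\end{theorem}

\parhead{Degrees and clustering}
Choose a pair $(H,j)$, with $H\in\HH$ and $j\in[|H|]$, with probability $w_H$. Let $D^\cm$ be the degree of $j$ in $H$, and $\Lambda^\cm$ the number of triangles of $H$ that contain $j$. Let $(D^\cm_i,\Lambda^\cm_i)_{i\ge1}$ be independent copies of this pair, independent of $D^\lf$. The local clustering coefficient of a vertex of degree $d\ge2$ is its number of triangles divided by $\binom d2$; it is $0$ when $d<2$.

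\begin{corollary}[Degrees and clustering]\label{cor:deg}
The empirical joint law of the degree and the number of triangles at a vertex of $\RIGC_n$ converges in total variation, in probability, to the law of $\sum_{i=1}^{D^\lf}(D^\cm_i,\Lambda^\cm_i)$. In particular, the empirical distribution functions of the degree and of the local clustering coefficient converge uniformly, in probability.
\end{corollary}

\parhead{The overlapping structure}
Let $\LL_k$ be the set of unordered pairs of distinct communities with at least $k$ individuals in common. The next statement corresponds to \cite[Proposition 2.12 and Theorem 2.13]{HKV}.

\begin{corollary}[Overlaps]\label{cor:overlap}
\leavevmode
\begin{enumerate}[\upshape(i)]
\item The proportion of communities that occur in a pair of $\LL_2$ tends to $0$ in probability. So does the proportion of individuals that belong to both communities of such a pair.
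\item Suppose also that $\sum_k k^2n_k/N_n\to\E[(D^\lf)^2]<\infty$. Then
\[
\frac{2|\LL_1|}{M_n}\toinp m:=\frac{\E[D^\rt]\,\E[D^\lf(D^\lf-1)]}{\E[D^\lf]},
\qquad \frac{|\LL_2|}{M_n}\toinp0 .
\]
Hence $|\LL_2|/|\LL_1|\toinp0$ whenever $m>0$.
\end{enumerate}
\end{corollary}

\subsection{Discussion}

\parhead{Sources of the ideas}
The results above are due to \cite{HKV}; the contribution of this paper is the proof. From \cite{HKV} we take the marked limit tree, the use of two moments, the radius $2r+1$, and the remark that trees exhaust the limiting mass. The last is a form of Scheff\'e's lemma \cite{Scheffe}. Counting subgraphs through their half-edges is classical for the configuration model \cite{Bollobas}, see also \cite[Chapter 2]{Bordenave}. Formula \eqref{eq:count} below is the analogue of the count of labeled graphs embedded in a random Schreier graph, for which see \cite{Nica} and \cite[Lemma 3.1]{PZ}. The rigidity in Lemma \ref{lem:rigid} is the familiar uniqueness of lifts in covering theory.

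\parhead{Why the usual estimates are not needed}
Since types and half-edge numbers are part of the counted object, there are no symmetry factors and no order of exploration, and the community graphs require no separate treatment. Since we count injective copies only, we never estimate the probability of a cycle or of a collision, and the maximal degree plays no role. Rigidity replaces the analysis of two nearby roots by a deterministic bound. Finally, we use the projection only in the forward direction, as a function of the tree, so its pre-images need not be described.

\section{Preliminaries: patterns and their copies}\label{s:prelim}

\subsection{The limit tree}\label{ss:tree}

Start with one individual $o$, of type $k$ with probability $p_k$, and proceed in rounds. Each half-edge that is unmatched at the start of a round independently chooses a type $\tau$ of the opposite kind and a number $j\in[|\tau|]$, the pair $(\tau,j)$ having probability $w_\tau$. It is then matched to half-edge $j$ of a new vertex of type $\tau$. By \eqref{eq:weights}, these probabilities sum to one. The vertices added in round $s$ form generation $s$. Let $T_R$ be the finite membership tree obtained after $R$ rounds, and let $T=\bigcup_RT_R$. The tree $T^\rt$ is grown in the same way from a community that has type $H$ with probability $\mu_H$.

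The tree $T$ is the marked branching process of \cite[Section 5.1]{HKV}, so $\CP$ is the limit defined there. Indeed, with $q_k=\P(D^\rt=k)$, and for $|H|=k$ and $\mu_H>0$,
\[
w_k=\frac{kp_k}{\E[D^\lf]}\cdot\frac1k,
\qquad
w_H=\frac{kq_k}{\E[D^\rt]}\cdot\frac{\mu_H}{q_k}\cdot\frac1k .
\]
In words, a new vertex has a size-biased degree and is attached through a uniform half-edge, and the graph of a community is drawn from $\mu$ conditioned on its size.

An \emph{$R$-pattern} is a possible record of the type of the root and of the choices $(\tau,j)$ made in the first $R$ rounds of $T$, where we allow choices of probability zero. We identify it with the rooted membership tree $t$ that it produces. There are countably many $R$-patterns, and in each of them the vertices of generation less than $R$ are saturated. For a finite membership graph $F$, put $w(F):=\prod_{x\in F}w_{\tau(x)}$. Multiplying the probabilities of the choices gives
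\begin{equation}\label{eq:pi}
\pi(t):=\P(T_R=t)=\E[D^\lf]\,w(t),\qquad \sum_{t\ R\text{-pattern}}\pi(t)=1 .
\end{equation}

\subsection{Copies}

Let $F$ and $G$ be membership graphs. A \emph{copy} of $F$ in $G$ is an injective, type-preserving map $\phi$ from the vertices of $F$ to those of $G$ such that
\[
(x,i)\text{ is matched to }(y,j)\text{ in }F
\quad\Longrightarrow\quad
(\phi(x),i)\text{ is matched to }(\phi(y),j)\text{ in }G .
\]
A vertex $v$ of $G$ \emph{has pattern $t$} if some copy of $t$ in $G$ sends the root to $v$.

\begin{lemma}[Rigidity]\label{lem:rigid}
\leavevmode
\begin{enumerate}[\upshape(i)]
\item A copy of a connected graph $F$ is determined by the image of any one vertex.
\item For each $R$, a vertex has at most one $R$-pattern.
\item If $\phi$ is a copy of $F$ and $x$ is saturated in $F$, then every edge of $G$ at $\phi(x)$ is the image of an edge of $F$ at $x$.
\end{enumerate}
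\end{lemma}

\begin{proof}
If $(x,i)$ is matched to $(y,j)$ in $F$, then the partner of $(\phi(x),i)$ in $G$ reveals $\phi(y)$, $\tau(y)$ and $j$. Applying this along paths gives (i), and applying it round by round from the root gives (ii). Part (iii) holds because $x$ and $\phi(x)$ have the same number of half-edges.
\end{proof}

\section{Local weak convergence of the bipartite configuration model}\label{s:bcm}

\subsection{Counting copies}

Let $Z_n(F)$ be the number of copies of $F$ in $\BCM_n$.

\begin{lemma}[Law of large numbers]\label{lem:count}
For every finite membership tree $t$, we have $Z_n(t)/h_n\to w(t)$ in $L^2$.
\end{lemma}

\begin{proof}
Let $F$ be a finite membership graph with $e$ edges and with $a_\tau$ vertices of type $\tau$. There are $\prod_\tau(n_\tau)_{a_\tau}$ injective, type-preserving maps from $F$ to $\V^\lf\cup\V^\rt$. Such a map is a copy exactly when $\omega_n$ contains $e$ prescribed disjoint pairs, which has probability $1/(h_n)_e$. By \eqref{eq:weights}, and since $h_n\to\infty$,
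\begin{equation}\label{eq:count}
\E[Z_n(F)]=\frac{\prod_\tau(n_\tau)_{a_\tau}}{(h_n)_e}=\bigl(w(F)+o(1)\bigr)\,h_n^{|F|-e}.
\end{equation}
Taking $F=t$, and then the disjoint union $F=t\sqcup t$, we get
\[
\E[Z_n(t)]/h_n\to w(t),\qquad \E[Z_n(t\sqcup t)]/h_n^2\to w(t)^2 .
\]
Now $Z_n(t)^2$ counts ordered pairs $(\phi,\psi)$ of copies of $t$. The pairs with disjoint images are the copies of $t\sqcup t$. In any other pair, $\psi(x)=\phi(y)$ for some $x,y\in t$, and the triple $(\phi,x,y)$ determines $\psi$ by Lemma \ref{lem:rigid}(i). Therefore
\[
Z_n(t)^2\le Z_n(t\sqcup t)+|t|^2Z_n(t).
\]
It follows that $\limsup_n\E[Z_n(t)^2]/h_n^2\le w(t)^2$, so the variance of $Z_n(t)/h_n$ tends to $0$.
\end{proof}

\subsection{Convergence of local statistics}

\begin{proposition}[Local statistics]\label{prop:stat}
Fix $R$ and a function $g$ on the $R$-patterns. Let $f_n$ be a function on $\V^\lf$, possibly depending on $\omega_n$, such that $f_n(v)=g(t)$ whenever $v$ has the $R$-pattern $t$ in $\BCM_n$. Then
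\[
\sup_A\Bigl|\frac{\#\{v\in\V^\lf:\ f_n(v)\in A\}}{N_n}-\P\bigl(g(T_R)\in A\bigr)\Bigr|
\le\Delta_n:=\sum_{t\ R\text{-pattern}}\Bigl(\pi(t)-\frac{Z_n(t)}{N_n}\Bigr)_+ ,
\]
and $\E[\Delta_n]\to0$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:rigid}(i) and (ii), exactly $Z_n(t)$ individuals have pattern $t$, and different $R$-patterns belong to different individuals. Hence, for every set $A$,
\[
\P\bigl(g(T_R)\in A\bigr)-\frac{\#\{v:\ f_n(v)\in A\}}{N_n}
\le\sum_{t:\ g(t)\in A}\Bigl(\pi(t)-\frac{Z_n(t)}{N_n}\Bigr)\le\Delta_n .
\]
Replacing $A$ by its complement changes the sign of the left-hand side, which proves the bound. By Lemma \ref{lem:count} and \eqref{eq:pi}, $Z_n(t)/N_n\to\E[D^\lf]\,w(t)=\pi(t)$ in $L^2$. So the expectation of the term $t$ of $\Delta_n$ tends to $0$. It is also at most $\pi(t)$, which is summable. Dominated convergence gives $\E[\Delta_n]\to0$.
\end{proof}

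The argument is symmetric in the two kinds of vertices. Thus the proposition also holds for patterns rooted at a community, with $\V^\rt$, $M_n$ and $T^\rt$ in place of $\V^\lf$, $N_n$ and $T$.

\begin{proof}[Proof of Theorem \ref{thm:bcm}]
If $v$ has the $R$-pattern $t$, then $B_R(\BCM_n,v)\simeq t$. Indeed, Lemma \ref{lem:rigid}(iii) accounts for all edges at the vertices of generation less than $R$, and a bipartite graph has no edge within generation $R$. Apply Proposition \ref{prop:stat} to this ball on each side, and use $M_n/N_n\to\gamma$.
\end{proof}

For the $\BCM$ without types, it is enough that the law and the mean of the community \emph{sizes} converge, since we may then take all communities to be cliques.

\section{Proof of the results on the random intersection graph with communities}\label{s:rigc}

\subsection{Local weak convergence}

It remains to check that a pattern determines a ball in the projection.

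\begin{lemma}[Locality of the projection]\label{lem:local}
If an individual $v$ of a membership graph $G$ has the $(2r+1)$-pattern $t$, then $B_r(\proj(G),v)\simeq B_r(\proj(t),o)$.
\end{lemma}

\begin{proof}
Let $\phi$ be the copy of $t$ with $\phi(o)=v$, and let $U$ be the image of the individuals of $t$. All vertices of $t$ of generation at most $2r$ are saturated, and these include all its individuals.

The map $\phi$ sends distinct edges of $\proj(t)$ to distinct edges of $\proj(G)$. Conversely, an edge of $\proj(G)$ with both ends in $U$ arises from a community $a$ and an edge $\{i,j\}$ of $\tau(a)$, where $(a,i)$ and $(a,j)$ are matched to vertices of $U$. By Lemma \ref{lem:rigid}(iii), these two edges of $G$ are images of edges of $t$. As $\phi$ is injective, the latter use the half-edges $i$ and $j$ of one community of $t$, and so they produce the given edge in $\proj(t)$. Thus $\phi$ identifies $\proj(t)$ with the sub-multigraph of $\proj(G)$ induced by $U$.

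A path of length at most $r$ from $v$ in $\proj(G)$ gives a walk of length at most $2r$ from $v$ in $G$. By Lemma \ref{lem:rigid}(iii) and induction, after $s$ steps this walk is at the image of a vertex of generation at most $s$. So every such path stays in $U$, and the ball of radius $r$ around $v$ is the same in $\proj(G)$ as in the sub-multigraph induced by $U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $R=2r+1$, $g(t)=B_r(\proj(t),o)$ and $f_n(v)=B_r(\RIGC_n,v)$. Lemma \ref{lem:local} with $G=\BCM_n$ verifies the hypothesis of Proposition \ref{prop:stat}. The same lemma with $G=T$ and $t=T_R$ gives $g(T_R)\simeq B_r(\CP,o)$. The conclusion of the proposition is now \eqref{eq:main}.
\end{proof}

\begin{remark}[Random parameters]\label{rem:random}
Suppose, as in \cite[Remark 2.5]{HKV}, that the parameters are random and that the limits in Assumption \ref{asmp} hold in probability, with deterministic $(p_k)$ and $(\mu_H)$. These are countably many limits, so every subsequence has a further subsequence along which they all hold almost surely. Along it, the conditional expectation of $\Delta_n$ given the parameters tends to $0$ almost surely. Since $\Delta_n\le1$, we again have $\E[\Delta_n]\to0$, and Theorem \ref{thm:main} remains true.
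\end{remark}

\subsection{Degrees and clustering}

\begin{proof}[Proof of Corollary \ref{cor:deg}]
The degree and the number of triangles at a vertex are functions of its ball of radius $1$, so \eqref{eq:main} applies. In $\CP$, the root lies in $D^\lf$ communities, with independent pairs $(H,j)$. Since $T$ is a tree, every triangle of $\CP$ lies inside one community. Both quantities are therefore sums over the communities of the root, as claimed.
\end{proof}

\subsection{The overlapping structure}

\begin{proof}[Proof of Corollary \ref{cor:overlap}]
Each vertex counted in (i) lies on a $4$-cycle of $\BCM_n$, so its ball of radius $2$ is not a tree. Thus (i) follows from Theorem \ref{thm:bcm}.

For (ii), let $Y_a$ be the number of vertices at distance $2$ from the community $a$, so that $\sum_aY_a=2|\LL_1|$. Let $Y$ be the size of generation $2$ in $T^\rt$. Then $\E[Y]=\E[D^\rt]\sum_kk(k-1)w_k=m$. For each $K$, Proposition \ref{prop:stat} for communities gives
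\[
\frac{2|\LL_1|}{M_n}\ge\frac1{M_n}\sum_{a\in\V^\rt}\min\{Y_a,K\}\toinp\E[\min\{Y,K\}].
\]
Letting $K\to\infty$ shows that $2|\LL_1|/M_n\ge m-\varepsilon$ whp, for every $\varepsilon>0$. On the other hand, an individual of type $k$ is shared by at most $\binom k2$ pairs of communities. Hence, deterministically,
\[
|\LL_1|+|\LL_2|\le\sum_k\binom k2n_k=\Bigl(\frac m2+o(1)\Bigr)M_n .
\]
The two bounds together give both limits.
\end{proof}

\end{document}
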